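\documentclass[reqno, 10pt]{amsart}

\usepackage[top=4cm, bottom=3cm, left=3cm, right=3cm]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\ph}{\varphi}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
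\newcommand{\im}{\operatorname{Im}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tn}[1]{|\!|\!| #1 |\!|\!|}

\begin{document}

\title{Exponential Accuracy of the Expansion around Hartree Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $N$ bosons in the mean-field regime, with a pair interaction that may have Coulomb singularities. We prove that, at every fixed time, the evolution of a product state has an expansion around the Hartree dynamics, with coefficients independent of $N$, whose optimal truncation has an error exponentially small in $N$. This holds for the reduced densities and, in norm, for the wave function. For the Coulomb potential and small positive times, our bounds on the coefficients of the wave function are sharp and the series diverges. As a consequence of the expansion, the Hartree dynamics is an explicit affine combination of Schr\"odinger evolutions of at most $m$ particles, up to an error $e^{-cm}$.
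\end{abstract}

\maketitle

\section{Introduction}

The state of $N$ bosons in $\bR^3$ is a unit vector in the space $L^2_s(\bR^{3N})$ of permutation symmetric functions. In the mean-field regime it evolves with the Hamiltonian
\begin{equation}\label{eq:ham}
H_N=\sum_{j=1}^N-\Delta_{x_j}+\frac1N\sum_{i<j}V(x_i-x_j).
\end{equation}
We take all particles initially in the same normalized orbital $\ph$, and write $\psi_{N,t}=e^{-iH_Nt}\ph^{\otimes N}$. The expectations of $k$-particle observables are determined by the reduced density $\gamma^{(k)}_{N,t}=\tr_{k+1,\dots,N}|\psi_{N,t}\rangle\langle\psi_{N,t}|$. One would like to compute these expectations from equations that do not depend on $N$. To leading order this is done by the Hartree equation
\begin{equation}\label{eq:hartree}
i\partial_t\ph_t=-\Delta\ph_t+(V*|\ph_t|^2)\ph_t,\qquad \ph_0=\ph .
\end{equation}

The convergence $\gamma^{(k)}_{N,t}\to|\ph_t\rangle\langle\ph_t|^{\otimes k}$ is due to Spohn \cite{Sp} for bounded $V$, and to Erd\H os and Yau \cite{EY} for the Coulomb potential. Building on the work of Hepp \cite{He} and of Ginibre and Velo \cite{GV1}, Rodnianski and Schlein \cite{RS} obtained the rate $N^{-1/2}$ for Coulomb singularities; other approaches are given in \cite{FKS,KP}. The rate $1/N$ was proved in \cite{ErS} for bounded potentials, and by Chen, Lee and Schlein \cite{CLS} for all potentials with $V^2\le D(1-\Delta)$.

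To do better one has to correct the Hartree approximation. Bogoliubov's quadratic dynamics yields an approximation in norm \cite{GV1,GMM,LNS}. For coherent states, Ginibre and Velo studied the complete perturbation series. They obtained Borel summability results for bounded potentials \cite{GV2}, and showed that the series is asymptotic for a class of unbounded ones \cite{GV3}. For a fixed number of particles and bounded potentials, expansions to every order were constructed by Paul and Pulvirenti \cite{PP} and by Bo{\ss}mann, Petrat, Pickl and Soffer \cite{BPPS}; see also \cite{BPaPS}.

How much precision such an expansion can deliver is decided by the growth of its remainders with the order. In this paper we answer this question for Coulomb singularities and for data that are only assumed to have finite energy: the precision is exponential in $N$, at every time. To our knowledge, no exponentially accurate expansion of this kind was known for any unbounded interaction.

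Throughout, $V$ is real and even, and for some $D\ge1$
\begin{equation}\label{eq:Vcond}
V^2\le D(1-\Delta),\qquad |V(x)|\le D\quad\text{for }|x|\ge D .
\end{equation}
The first condition is the one in \cite{RS,CLS}; the second says that the singularities lie in a bounded set. Both hold for Coulomb and Newton potentials of any strength. For $\ph\in H^1(\bR^3)$, equation \eqref{eq:hartree} has a unique global solution, which conserves mass and energy and is bounded in $H^1$. For $t\ge0$ we set
\begin{equation}\label{eq:Lambda}
v(t)=\sup_{x\in\bR^3}\|V(x-\cdot)\ph_t\|,\qquad
\Lambda(t)=(1+t)^4\exp\Big(28\int_0^tv(s)\,ds\Big).
\end{equation}
Since $v(t)\le\sqrt D\,\|\ph_t\|_{H^1}$, we always have $\Lambda(t)\le Ce^{Kt}$.

\begin{thm}\label{thm:dens}
Assume \eqref{eq:Vcond}, and let $\ph\in H^1(\bR^3)$ with $\|\ph\|=1$. For every $k\in\bN$ there are trace class operators $\sigma^{(k)}_n(t)$, $n\ge0$, independent of $N$, with $\sigma_0^{(k)}(t)=|\ph_t\rangle\langle\ph_t|^{\otimes k}$, such that
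\begin{equation}\label{eq:dens}
\tr\Big|\gamma^{(k)}_{N,t}-\sum_{n=0}^{M-1}N^{-n}\sigma^{(k)}_n(t)\Big|\le\Big(\frac{C_k\Lambda(t)M}{N}\Big)^{M}
\end{equation}
for all $t\ge0$, $N\ge k$ and $M\ge1$. The constant $C_k$ depends only on $k$, $D$ and $\|\ph\|_{H^1}$. In particular, for $M=\lfloor N/(eC_k\Lambda(t))\rfloor$ the left side of \eqref{eq:dens} is at most $\exp\big(1-N/(eC_k\Lambda(t))\big)$.
\end{thm}

The case $M=1$ is the estimate of \cite{CLS}. To describe the wave function itself we use the isometry $U_{N,t}$ of \cite{LNSS}, recalled in Section \ref{sec:fock}. It removes the particles in the state $\ph_t$ and maps $L^2_s(\bR^{3N})$ into the bosonic Fock space $\cF$. We put
\begin{equation}\label{eq:chi}
\chi_{N,t}=e^{-i(N+1)\int_0^t\omega_s\,ds}\,U_{N,t}\psi_{N,t},\qquad
\omega_t=\frac12\langle\ph_t,(V*|\ph_t|^2)\ph_t\rangle .
\end{equation}
By applying $U_{N,t}^*$, any approximation of $\chi_{N,t}$ gives an approximation of $\psi_{N,t}$ that is at least as accurate.

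\begin{thm}\label{thm:norm}
Under the assumptions of Theorem \ref{thm:dens} there are vectors $\xi_n(t)\in\cF$, $n\ge0$, independent of $N$, and a constant $C$ depending only on $D$ and $\|\ph\|_{H^1}$, such that
\begin{equation}\label{eq:norm}
\Big\|\chi_{N,t}-\sum_{n=0}^{M-1}N^{-n/2}\xi_n(t)\Big\|\le\Big(\frac{C\Lambda(t)M}{N}\Big)^{M/2}
\end{equation}
for all $t\ge0$ and $N,M\ge1$. In particular, $\|\xi_n(t)\|\le(C\Lambda(t)n)^{n/2}$ for $n\ge1$.
\end{thm}

The vector $\xi_0(t)$ is the Bogoliubov approximation; the recursion for the other coefficients is discussed in Section \ref{sec:div}. The power of $M$ in \eqref{eq:norm} cannot be lowered.

\begin{thm}\label{thm:div}
Let $V$ be a non-zero real multiple of $|x|^{-1}$. For every normalized $\ph\in H^1(\bR^3)$ there are $c,t_0>0$ such that
\[
\|\xi_n(t)\|\ge(c\,t^4n)^{n/2}\qquad\text{for all }0<t\le t_0,\ n\ge1 .
\]
\end{thm}

At these times the series in \eqref{eq:norm} therefore diverges for every $N$. Moreover, of any two consecutive truncations, at least one has an error of at least $\frac12\exp(-N/(2ect^4))$.

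One can benefit from Theorem \ref{thm:dens} without computing any coefficient. For integers $L,M\ge1$ and for $LM\le N\le\infty$, define the Richardson extrapolation weights
\[
c_j(N)=\frac{(-1)^{M-j}j^M}{j!\,(M-j)!}\prod_{\substack{1\le i\le M\\ i\ne j}}\Big(1-\frac{Li}{N}\Big),\qquad j=1,\dots,M,
\]
and let $\gamma^{(k)}_{\infty,t}=|\ph_t\rangle\langle\ph_t|^{\otimes k}$.

\begin{cor}\label{cor:few}
Under the assumptions of Theorem \ref{thm:dens}, for $L\ge k$, $M\ge1$ and $LM\le N\le\infty$,
\[
\tr\Big|\gamma^{(k)}_{N,t}-\sum_{j=1}^Mc_j(N)\,\gamma^{(k)}_{Lj,t}\Big|\le\Big(\frac{7C_k\Lambda(t)}{L}\Big)^M .
\]
\end{cor}

\begin{proof}
The $c_j(N)$ are the Lagrange polynomials for the nodes $1/(Lj)$, evaluated at $1/N$. They reproduce the polynomial in \eqref{eq:dens} exactly. Put $a=C_k\Lambda(t)$. The error is then at most
\[
\Big(\frac{aM}{N}\Big)^M+\sum_{j=1}^M\frac{j^M}{j!\,(M-j)!}\Big(\frac{aM}{Lj}\Big)^M
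\le\Big(\frac aL\Big)^M\Big(1+\frac{(2M)^M}{M!}\Big)\le\Big(\frac{(1+2e)a}{L}\Big)^M. \qedhere
\]
\end{proof}

Fix $L\ge14\,C_k\Lambda(t)$. A single system of $m=LM$ particles approximates the Hartree dynamics to order $1/m$. By Corollary \ref{cor:few}, the systems of at most $m$ particles together determine it to order $2^{-m/L}$. They determine the reduced densities of all larger systems with the same precision.

\begin{remark}
The error is exponentially small in a power of $N$ as long as $t\le c\log N$, with $c$ small. For dispersive solutions this range is much longer. If $|V(x)|\le C/|x|$, then $v(t)\le C\|\ph_t\|_\infty^{2/3}$. The decay $\|\ph_t\|_\infty\le C(1+t)^{-3/2}$, which holds for weak Coulomb coupling and smooth localized data \cite{HN}, then gives a polynomial bound on $\Lambda(t)$. In this case the range extends to a positive power of $N$.
\end{remark}

\begin{remark}
Theorem \ref{thm:div} concerns the wave function. We do not prove that the series in \eqref{eq:dens} diverges, nor that either series is Borel summable. Our estimates use quantum dispersion and are not uniform in Planck's constant. For the semiclassical and the classical Coulomb problem we refer to \cite{GP,HL}.
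\end{remark}

We now describe the proof. The generator of $\chi_{N,t}$ depends on $N$ through $\kappa=N^{-1/2}$. We restrict it to states with at most $m$ excitations and let $\kappa$ be complex. We show that, for $|\kappa|\le R/\sqrt m$, the solutions with cutoffs $m$ and $m-1$ differ by $O(e^{-\delta m})$. Cauchy's estimates on these shrinking discs then give the theorems. This last step is a classical way to obtain Gevrey bounds. Exponential accuracy by optimal truncation is also familiar from the finite dimensional semiclassical analysis of Hagedorn and Joye \cite{HJ}.

The difficulty is that the evolution is no longer unitary, and that its anti-selfadjoint part contains the singular potential. Let $\cK$ and $\cV$ be the kinetic and the interaction energy of $n$ particles. The basic estimate we need is
\begin{equation}\label{eq:model}
\|e^{-it(\cK+z\cV)}\|\le e^{C|z|n^2(1+t)}\qquad\text{for }z\in\bC,\ |z|n\le c,
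\end{equation}
with constants that do not involve $\|V\|_\infty$. Kato's smoothing estimate \cite{K} was first used for the mean-field limit in \cite{FKS}. Applied pair by pair in a Dyson series, it gives an exponent of order $|z|^2n^4$, which is too large. Instead, we conjugate the dynamics with the exponential of a sum of two-body multipliers having a positive commutator with $\cK$. For one particle this device goes back to Doi \cite{D}. Here the exponent is a sum of about $n^2$ non-commuting terms and has size up to $cn$, so the weight is far from the identity. The main observation is that it changes only by a factor close to the identity when one particle is removed, even in the local $H^{1/2}$ norm that controls the singularity.

In Section \ref{sec:reg} we reduce Theorems \ref{thm:dens} and \ref{thm:norm} to smooth data, that is, to Proposition \ref{prop:main}. Section \ref{sec:fock} introduces the truncated dynamics. Proposition \ref{prop:main} is proved in Section \ref{sec:proof}, using estimates established in Sections \ref{sec:growth}--\ref{sec:smooth}. Section \ref{sec:div} contains the proof of Theorem \ref{thm:div}.

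Unless stated otherwise, constants depend only on $D$ and on an upper bound for $\|\ph\|_{H^1}$. Scalar products are antilinear in the first argument.

\section{Reduction to Regular Data}\label{sec:reg}

We call $(V,\ph)$ \emph{regular} if, in addition to the assumptions above, $V$ is smooth and bounded together with all its derivatives, and $\ph\in C_c^\infty(\bR^3)$. In this case $t\mapsto\ph_t$ is continuous in every Sobolev space.

Given arbitrary $(V,\ph)$, let $V_j=V*\vartheta_j$, where $\vartheta_j$ is a smooth even probability density supported in $\{|x|\le1/j\}$. Choose normalized $\ph^j\in C_c^\infty$ converging to $\ph$ in $H^1$. We mark the objects associated with $(V_j,\ph^j)$ by the index $j$, and we write $w_t=V*|\ph_t|^2$.

\begin{lem}\label{lm:reg}
The data $(V_j,\ph^j)$ are regular and satisfy \eqref{eq:Vcond} with $D+1$ in place of $D$. As $j\to\infty$:
\begin{itemize}
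\item[i)] $(V_j-V)(x_1-x_2)\Psi\to0$ in $L^2$, for every $n\ge2$ and $\Psi\in H^1(\bR^{3n})$;
\item[ii)] $\|\ph^j_t-\ph_t\|+\|w^j_t-w_t\|_\infty\to0$ locally uniformly in $t$, and $\limsup_j\Lambda_j(t)\le\Lambda(t)$;
\item[iii)] $\psi^j_{N,t}\to\psi_{N,t}$ and $\chi^j_{N,t}\to\chi_{N,t}$, for every $N$ and $t$.
\end{itemize}
\end{lem}

\begin{proof}
By \eqref{eq:Vcond}, $V$ is uniformly locally square integrable, so $V_j$ and its derivatives are bounded. The inequality $V_j^2\le V^2*\vartheta_j$ and translation invariance give \eqref{eq:Vcond} for $V_j$. Statement i) is clear for $\Psi\in C_c^\infty$, and it extends to $H^1$ by this uniform bound.

We have $\|\nabla w_t\|_\infty\le2v(t)\|\nabla\ph_t\|\le C$. By the Cauchy--Schwarz inequality,
\[
\|w^j_t-w_t\|_\infty\le\|V_j*(|\ph^j_t|^2-|\ph_t|^2)\|_\infty+\|\vartheta_j*w_t-w_t\|_\infty\le C\|\ph_t^j-\ph_t\|+C/j .
\]
Also $\|\ph^j_t-\ph_t\|\le\|\ph^j-\ph\|+\int_0^t\|w^j_s-w_s\|_\infty\,ds$. Gronwall's lemma gives the first part of ii). It follows that the potential energies converge. By conservation of energy the kinetic energies converge too, so $\ph^j_t\to\ph_t$ in $H^1$ for each $t$. Minkowski's inequality gives $v_j(t)\le v(t)+\sqrt D\,\|\ph^j_t-\ph_t\|_{H^1}$, and dominated convergence completes the proof of ii).

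By i), the Hamiltonians converge on their common domain $H^2$, so their unitary groups converge strongly. Since $U_{N,t}$ depends continuously on $\ph_t\in L^2$, we obtain iii).
\end{proof}

\begin{prop}\label{prop:main}
Theorems \ref{thm:dens} and \ref{thm:norm} hold for regular data, with constants that depend only on $k$, $D$ and an upper bound for $\|\ph\|_{H^1}$.
\end{prop}

\begin{proof}[Proof of Theorems \ref{thm:dens} and \ref{thm:norm}]
Fix $t$. We show by induction on $M\ge0$ that $\xi^j_M(t)$ converges as $j\to\infty$. By Proposition \ref{prop:main}, applied at order $M+1$,
\[
\Big\|\xi^j_M(t)-N^{M/2}\Big(\chi^j_{N,t}-\sum_{n<M}N^{-n/2}\xi^j_n(t)\Big)\Big\|\le C_{M,t}\,N^{-1/2}
\]
uniformly in $j$. For fixed $N$ the expression in parentheses converges, by Lemma \ref{lm:reg} and the induction hypothesis. Since $N$ is arbitrary, $(\xi^j_M(t))_j$ is a Cauchy sequence. We call its limit $\xi_M(t)$ and let $j\to\infty$ in \eqref{eq:norm}. The bound on $\|\xi_M(t)\|$ follows by multiplying \eqref{eq:norm} by $N^{M/2}$ and letting $N\to\infty$. The same argument in the trace norm proves \eqref{eq:dens}.
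\end{proof}

In Sections \ref{sec:fock}--\ref{sec:smooth} the data are regular.

\section{Fock Space Representation of the Excitations}\label{sec:fock}

Let $\cF=\bigoplus_{n\ge0}L^2_s(\bR^{3n})$, with vacuum $\Omega$, number operator $\cN$, and creation and annihilation operators $a^*(f)=\int f(x)a_x^*\,dx$ and $a(f)=\int\overline{f(x)}a_x\,dx$. We write $P_m=\mathbf 1(\cN\le m)$ and $\cF^{\le m}=P_m\cF$. The operators $\cK$ and $\cV$ act on the $n$-particle sector as
\[
\cK=\sum_{j=1}^n-\Delta_{x_j},\qquad\cV=\sum_{i<j\le n}V(x_i-x_j).
\]
For a bounded operator $T:L^2(\bR^{3r'})\to L^2(\bR^{3r})$ with $0\le r,r'\le2$, let $\cW(T)$ be the normal ordered monomial with kernel $T$. Explicitly,
\begin{equation}\label{eq:wick}
\langle\Phi,\cW(T)\Psi\rangle=\sum_{n\ge0}\frac{\sqrt{(n+r)!\,(n+r')!}}{n!}\,\big\langle\Phi^{(n+r)},(T\otimes1)\Psi^{(n+r')}\big\rangle .
\end{equation}
For $r=r'=1$ this is the second quantization $d\Gamma(T)$. From \eqref{eq:wick},
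\begin{equation}\label{eq:wickbd}
\|P_m\cW(T)P_m\|\le m^{(r+r')/2}\|T\| .
\end{equation}

Every $\psi\in L^2_s(\bR^{3N})$ has a unique representation
\[
\psi=\sum_{n=0}^N\frac{a^*(\ph_t)^{N-n}}{\sqrt{(N-n)!}}\,\chi^{(n)},
\]
where $\chi^{(n)}\in L^2_s(\bR^{3n})$ is orthogonal to $\ph_t$ in each variable. Setting $U_{N,t}\psi=\bigoplus_n\chi^{(n)}$ defines an isometry into $\cF^{\le N}$ \cite{LNSS}. It satisfies
\begin{equation}\label{eq:rules}
U_{N-1,t}\,a(\ph_t)=\sqrt{N-\cN}\,U_{N,t},\qquad U_{N-1,t}\,a(f)=a(f)\,U_{N,t}\quad\text{for }f\perp\ph_t .
\end{equation}

We compute the generator of $\chi_{N,t}$ as in \cite{LNS}, mostly suppressing $t$. Let $q=1-|\ph_t\rangle\langle\ph_t|$, and let $V_{12}$ be multiplication by $V(x_1-x_2)$. Let $K_1$ be the operator with kernel $V(x-y)\ph_t(x)\overline{\ph_t(y)}$. Define
\[
g=qw_t\ph_t,\qquad K_2=(q\otimes q)V_{12}(\ph_t\otimes\ph_t),\qquad K_3f=(q\otimes q)V_{12}(qf\otimes\ph_t),
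\]
and $K_4=(q\otimes q)V_{12}(q\otimes q)-V_{12}$. We have $\|V_{12}(f\otimes\ph_t)\|\le v(t)\|f\|$ and $1-q\otimes q=(1-q)\otimes1+q\otimes(1-q)$. Therefore
\begin{equation}\label{eq:kernels}
|\omega_t|,\ \|w_t\|_\infty,\ \|g\|,\ \|K_1\|,\ \|K_2\|_{L^2(\bR^6)},\ \|K_3\|\le v(t),\qquad\|K_4\|\le4v(t).
\end{equation}
We set
\begin{gather*}
\cQ=d\Gamma(w_t+qK_1q),\qquad\cQ'=d\Gamma(q(w_t+K_1)q),\\
\cA^*=\tfrac12\cW(K_2),\qquad\cT^*=\cW(K_3),\qquad\cR=\tfrac12\cW(K_4),
\end{gather*}
where $(r,r')=(2,0)$, $(2,1)$ and $(2,2)$ in the second line.

Split each annihilation operator into its parts parallel and orthogonal to $\ph_t$, and use \eqref{eq:rules}. With $n_0=N-\cN$ we find, on the range of $U_{N,t}$,
\begin{align*}
U_{N,t}\,\cV\,U_{N,t}^*={}&\omega_tn_0(n_0-1)+\cQ'n_0+\cV+\cR\\
&+\Big[a^*(g)(n_0-1)\sqrt{n_0}+\cA^*\sqrt{n_0(n_0-1)}+\cT^*\sqrt{n_0}+\text{h.c.}\Big],\\
U_{N,t}\,d\Gamma(w_t)\,U_{N,t}^*={}&2\omega_tn_0+d\Gamma(qw_tq)+\big[a^*(g)\sqrt{n_0}+\text{h.c.}\big].
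\end{align*}
The one-particle propagator of $-\Delta+w_t$ maps $\ph$ to $\ph_t$, so its second quantization intertwines $U_{N,0}$ and $U_{N,t}$. Hence
\[
i\partial_t\,U_{N,t}\psi_{N,t}=\big(\cK+d\Gamma(w_t)\big)U_{N,t}\psi_{N,t}+U_{N,t}\big(N^{-1}\cV-d\Gamma(w_t)\big)\psi_{N,t}.
\]
The constant $-(N+1)\omega_t$ that arises on the right is removed by the phase in \eqref{eq:chi}. We obtain $i\partial_t\chi_{N,t}=\cL(t;N^{-1/2})\chi_{N,t}$ and $\chi_{N,0}=\Omega$, where, with $s_\kappa(n)=\sqrt{1-\kappa^2n}$,
\begin{equation}\label{eq:L}
\begin{split}
\cL(t;\kappa)={}&\cK+\cQ+\cA^*s_\kappa(\cN)s_\kappa(\cN+1)+s_\kappa(\cN)s_\kappa(\cN+1)\cA\\
&+\kappa\big(\cT^*-a^*(g)(\cN+1)\big)s_\kappa(\cN)+\kappa\,s_\kappa(\cN)\big(\cT-(\cN+1)a(g)\big)\\
&+\kappa^2\big(\cV+\cR+\omega_t\,\cN(\cN+1)-\cN\cQ'\big).
\end{split}
\end{equation}

For $m\ge1$ and $\kappa\in\bC$ with $|\kappa|^2m\le1$, we define on $\cF^{\le m}$
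\[
\cL_m(t;\kappa)=P_m\cL(t;\kappa)P_m .
\]
This operator involves $s_\kappa(n)$ only for $n\le m-1$, and we use the principal branch of the root. Since the data are regular, $\cL_m(t;\kappa)-\cK$ is bounded and norm continuous in $t$, both on $\cF^{\le m}$ and on $D(\cK)\cap\cF^{\le m}$ with the graph norm. The Dyson series around $e^{-it\cK}$ therefore defines a propagator $\cU_m(t,s;\kappa)$ with generator $\cL_m(t;\kappa)$. It produces $C^1$ solutions from data in $D(\cK)$. It is unitary for real $\kappa$ and holomorphic for $|\kappa|^2m<1$. We set
\[
\Psi_m(t;\kappa)=\cU_m(t,0;\kappa)\Omega .
\]
The terms of \eqref{eq:L} that are odd in $\kappa$ are exactly those that change $\cN$ by an odd number. Thus
\begin{equation}\label{eq:parity}
\chi_{N,t}=\Psi_N(t;N^{-1/2}),\qquad\Psi_m(t;-\kappa)=(-1)^{\cN}\Psi_m(t;\kappa).
\end{equation}

Finally we express the reduced densities in terms of the excitations. Define a map from $\cF^{\le m}$ to $L^2(\bR^3)\otimes\cF^{\le m}$ by
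\[
(I(\kappa)\chi)(x)=\ph_t(x)\,s_\kappa(\cN)\chi+\kappa\,a_x\chi .
\]
For $\psi\in L^2_s(\bR^{3N})$ we have $\psi(x,\cdot)=N^{-1/2}a_x\psi$. So \eqref{eq:rules} gives $(1\otimes U_{N-1,t})\psi=I(N^{-1/2})U_{N,t}\psi$. Let $\kappa_l=\kappa(1-l\kappa^2)^{-1/2}$; this equals $(N-l)^{-1/2}$ when $\kappa=N^{-1/2}$. Put $J(\kappa)=I(\kappa_{k-1})\cdots I(\kappa_0)$, each factor acting on the Fock space component. Then
\begin{equation}\label{eq:gammaJ}
\gamma^{(k)}_{N,t}=\tr_{\cF}\,\big|J(N^{-1/2})\chi_{N,t}\big\rangle\big\langle J(N^{-1/2})\chi_{N,t}\big| .
\end{equation}
The map $I(N^{-1/2})$ sends $\cF^{\le N}$ into $L^2\otimes\cF^{\le N-1}$ with norm at most $2$. Hence $\|J(N^{-1/2})\|\le2^k$ on $\cF^{\le N}$. If $\kappa$ is complex with $|\kappa|\sqrt m\le1/(4\sqrt k)$, then $|\kappa_l|\sqrt m\le1/2$ for $l<k$. On this disc $J(\kappa)$ is holomorphic, with $\|J(\kappa)\|\le2^k$ on $\cF^{\le m}$, and
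\begin{equation}\label{eq:parityJ}
J(-\kappa)(-1)^{\cN}=(-1)^{\cN}J(\kappa).
\end{equation}

\section{Proof of Proposition \ref{prop:main}}\label{sec:proof}

The following lemma converts holomorphic approximations on shrinking discs into bounds on remainders.

\begin{lem}\label{lm:gevrey}
Let $X$ be a Banach space, $A,R>0$, $0<\delta\le1$ and $F_0=0$. For $m\ge1$ let $F_m$ be an $X$-valued function, holomorphic near the disc $|\kappa|\le R/\sqrt m$, with $\|F_m-F_{m-1}\|\le Ae^{-\delta m}$ on that disc. Then the limits $f_n=\lim_{m\to\infty}F_m^{(n)}(0)/n!$ exist.

Suppose moreover that $y\in X$ and $\kappa>0$ satisfy $\|y-F_m(\kappa)\|\le Ae^{-\delta m}$ for all $m\ge0$ with $\kappa\sqrt m\le R$. Then, for all $M\ge1$,
\[
\Big\|y-\sum_{n<M}\kappa^nf_n\Big\|\le\frac{10A}{\delta}\Big(\frac{4\kappa^2M}{\delta R^2}\Big)^{M/2}.
\]
\end{lem}

\begin{proof}
Let $f_{m,n}$ be the Taylor coefficients of $F_m-F_{m-1}$. By Cauchy's estimate,
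\begin{equation}\label{eq:cauchy}
\|f_{m,n}\|\le Ae^{-\delta m}(\sqrt m/R)^n,
\end{equation}
so $f_n=\sum_{m\ge1}f_{m,n}$ converges. Put $x_m=\kappa\sqrt m/R$, and let $m_*\ge0$ be the largest integer with $x_{m_*}\le1/2$. Then
\[
y-\sum_{n<M}\kappa^nf_n=\big(y-F_{m_*}(\kappa)\big)+\sum_{1\le m\le m_*}\ \sum_{n\ge M}\kappa^nf_{m,n}-\sum_{m>m_*}\ \sum_{n<M}\kappa^nf_{m,n}.
\]
For $m\le m_*$ we have $\sum_{n\ge M}x_m^n\le2x_m^M$. For $m>m_*$ we have $2x_m>1$, and so $\sum_{n<M}x_m^n\le2(2x_m)^M$. The first term has norm at most $3Ae^{-\delta(m_*+1)}(2x_{m_*+1})^M$. Altogether, the norm of the left side is at most
\[
5A\Big(\frac{2\kappa}{R}\Big)^M\sum_{m\ge1}m^{M/2}e^{-\delta m}.
\]
To conclude, use $m^{M/2}e^{-\delta m/2}\le(M/\delta)^{M/2}$ and $\sum_{m\ge1}e^{-\delta m/2}\le2/\delta$.
\end{proof}

Fix $t\ge0$ and set
\begin{equation}\label{eq:param}
\mu=\mu(t)=\exp\Big(-4\int_0^tv(s)\,ds\Big),\qquad R=\frac{c\,\mu}{1+t},\qquad A=\frac{C(1+t)}{\mu},
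\end{equation}
with $c$ small and $C$ large as in Proposition \ref{prop:comp} below.

We apply Lemma \ref{lm:gevrey} with $X=\cF$, $\delta=\mu/4$, $F_m=\Psi_m(t;\cdot)$, $y=\chi_{N,t}$ and $\kappa=N^{-1/2}$. Its hypotheses are the content of Proposition \ref{prop:comp}. The two conditions involving $F_0=0$ hold because $\|y\|=1$ and $\|F_1\|\le e$. We find that the left side of \eqref{eq:norm} is at most
\[
\frac{C(1+t)}{\mu^2}\Big(\frac{C(1+t)^2M}{\mu^3N}\Big)^{M/2}\le\Big(\frac{C'(1+t)^4M}{\mu^7N}\Big)^{M/2}.
\]
Since $\Lambda(t)=(1+t)^4\mu^{-7}$, this proves \eqref{eq:norm}.

For the reduced densities, let $X$ be the trace class on $L^2(\bR^{3k})$. Replace $R$ by $R/(4\sqrt k)$, and for $m\ge1$ put
\[
F_m(\kappa)=\tr_{\cF}\,\big|J(\kappa)\Psi_m(t;\kappa)\big\rangle\big\langle J(\bar\kappa)\Psi_m(t;\bar\kappa)\big| .
\]
This function is holomorphic, and it is even by \eqref{eq:parity} and \eqref{eq:parityJ}. Since $\|\Psi_m(t;0)\|=1$, we have $F_m(0)=|\ph_t\rangle\langle\ph_t|^{\otimes k}$.

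The trace norm of $\tr_\cF|\Phi\rangle\langle\Phi'|$ is at most $\|\Phi\|\,\|\Phi'\|$. By \eqref{eq:gammaJ}, the bounds on $J$ and Proposition \ref{prop:comp}, the differences $F_m-F_{m-1}$ and $\gamma^{(k)}_{N,t}-F_m(N^{-1/2})$ are therefore bounded, in the required ranges, by
\[
2\cdot4^k\,e^{\mu m/8}\,Ae^{-\mu m/2}\le2\cdot4^kA\,e^{-\mu m/4}.
\]
We apply Lemma \ref{lm:gevrey} with $2M$ in place of $M$. The odd coefficients vanish, and we obtain \eqref{eq:dens} with $\sigma^{(k)}_n(t)=f_{2n}$. \qed

\section{Growth of the Number of Excitations for Complex Coupling}\label{sec:growth}

We bound the truncated dynamics in a norm with an exponential weight in $\cN$. Time dependent weights of this kind were used for self-adjoint generators in \cite{KRS}. Let $\mu(t)$ be as in \eqref{eq:param}.

\begin{prop}\label{prop:growth}
There are $\eta_0\in(0,1/2]$ and $C>0$ with the following property. If $m\ge1$, $\kappa\in\bC$ and $\eta:=|\kappa|\sqrt m\le\eta_0$, then
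\[
\big\|e^{\theta\mu(t)(\cN+1)}\,\cU_m(t,s;\kappa)\,e^{-\theta\mu(s)(\cN+1)}\big\|\le e^{C\eta m(1+t-s)}
\]
for $0\le s\le t$ and $\theta\in\{0,1\}$.
\end{prop}

\begin{proof}
We decompose
\begin{equation}\label{eq:split}
\cL_m(t;\kappa)=\cK+\kappa^2\cV+P_m(\cQ+\cA^*+\cA)P_m+\cE .
\end{equation}
By \eqref{eq:L}, $\cE$ is a sum of a fixed number of terms of the form $P_m\cW(T)P_m\,h(\cN)$. Each of them satisfies
\begin{equation}\label{eq:Ebd}
m^{(r+r')/2}\,\|T\|\,\sup|h|\le C\eta m .
\end{equation}
This follows from \eqref{eq:kernels}, from $|s_\kappa(n)-1|\le C\eta^2$ for $n\le m$, and from $|\kappa|m^{3/2}=\eta m$, $|\kappa|^2m^2=\eta^2m$.

Let $G$ be the operator of Proposition \ref{prop:smooth} for $z=\kappa^2$. It exists if $\eta_0$ is small, because $|z|m=\eta^2$, and it does not depend on time. Write $\nu(t)=\theta\mu(t)\in[0,1]$. For $\chi\in D(\cK)\cap\cF^{\le m}$ let
\[
\Phi(t)=e^{\nu(t)(\cN+1)}\,G\,\cU_m(t,s;\kappa)\chi .
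\]
Then
\begin{equation}\label{eq:ddt}
\frac12\frac{d}{dt}\|\Phi\|^2=\dot\nu\,\langle\Phi,(\cN+1)\Phi\rangle+\im\big\langle\Phi,e^{\nu\cN}G\,\cL_m\,G^{-1}e^{-\nu\cN}\Phi\big\rangle .
\end{equation}
We insert \eqref{eq:split}. Conjugation with $e^{\nu\cN}$ leaves $\cK+\kappa^2\cV$ unchanged, and multiplies $\cW(T)$ by $e^{\nu(r-r')}\le e^2$.

By Proposition \ref{prop:smooth} ii), the operator $\cK+\kappa^2\cV$ contributes at most $C\eta^2m\|\Phi\|^2$. By \eqref{eq:wickbd}, \eqref{eq:Ebd} and Proposition \ref{prop:smooth} iii), $\cE$ contributes at most $C\eta m\|\Phi\|^2$. Again by iii), we can drop $G$ and $G^{-1}$ from the quadratic terms at a cost of $C\eta^2m\|\Phi\|^2$. Since $\cQ$ is self-adjoint, what remains of these terms is
\[
\im\langle\Phi,(e^{2\nu}\cA^*+e^{-2\nu}\cA)\Phi\rangle=2\sinh(2\nu)\,\im\langle\Phi,\cA^*\Phi\rangle .
\]
By \eqref{eq:wick} and \eqref{eq:kernels},
\[
|\langle\Phi,\cA^*\Phi\rangle|\le\frac{v(t)}2\sum_n\sqrt{(n+1)(n+2)}\,\|\Phi^{(n+2)}\|\,\|\Phi^{(n)}\|\le\frac{v(t)}2\langle\Phi,(\cN+1)\Phi\rangle .
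\]
We have $\sinh(2\nu)\le4\nu$ and $\dot\nu=-4v\nu$. Hence this contribution is compensated by the first term on the right of \eqref{eq:ddt}. It follows that $\|\Phi(t)\|\le e^{C\eta m(t-s)}\|\Phi(s)\|$. The bound $\|G^{\pm1}\|\le e^{C\eta^2m}$ completes the proof.
\end{proof}

\section{Comparison of the Truncated Dynamics}\label{sec:comp}

\begin{prop}\label{prop:comp}
Let $t\ge0$, and let $\mu,R,A$ be given by \eqref{eq:param}, with $c$ small enough and $C$ large enough. For $m\ge1$, $|\kappa|\sqrt m\le R$ and $0\le s\le t$,
\begin{align}
\|\Psi_m(s;\kappa)\|&\le e^{\mu m/8},\label{eq:c1}\\
\|\Psi_m(s;\kappa)-\Psi_{m-1}(s;\kappa)\|&\le Ae^{-\mu m/2}\qquad\text{if }m\ge2,\label{eq:c2}\\
\|\chi_{N,s}-\Psi_m(s;\kappa)\|&\le Ae^{-\mu m/2}\qquad\text{if }\kappa=N^{-1/2}.\label{eq:c3}
\end{align}
\end{prop}

\begin{proof}
Choose $c\le\eta_0$ so small that the bound in Proposition \ref{prop:growth} is at most $e^{\mu m/8}$ for $\eta\le R$ and times in $[0,t]$. The case $\theta=0$ gives \eqref{eq:c1}. Since $\mu\le\mu(s)\le1$, the case $\theta=1$ gives
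\begin{equation}\label{eq:tail}
\|\mathbf 1(\cN\ge m-2)\Psi_{m'}(s;\kappa)\|\le e^2\,e^{-7\mu m/8}\qquad\text{for }1\le m'\le m .
\end{equation}
By Duhamel's formula,
\[
\Psi_m(s)-\Psi_{m-1}(s)=-i\int_0^s\cU_m(s,s')\,\mathbf 1(\cN=m)\,\cL_m(s')\,\Psi_{m-1}(s')\,ds' .
\]
Only the terms of \eqref{eq:L} that increase $\cN$ contribute. They increase it by at most two, and their norm on $\cF^{\le m}$ is at most $Cm$. Using \eqref{eq:tail} and $\|\cU_m(s,s')\|\le e^{\mu m/8}$, we bound the difference by
\[
Ct\,m\,e^{-3\mu m/4}\le Ct\,\mu^{-1}e^{-\mu m/2}.
\]
This proves \eqref{eq:c2}. If $\kappa=N^{-1/2}$, then $m\le R^2N<N$, and
\[
\chi_{N,s}-\Psi_m(s)=-i\int_0^s\cU_N(s,s')\,\mathbf 1(\cN>m)\,\cL_N(s')\,\Psi_m(s')\,ds' .
\]
Here $\cU_N$ is unitary, and the same estimates give \eqref{eq:c3}.
\end{proof}

\section{A Many-Body Smoothing Estimate}\label{sec:smooth}

We now construct the weight used in Section \ref{sec:growth}. Parts i) and ii) of the next proposition also imply \eqref{eq:model}.

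\begin{prop}\label{prop:smooth}
There are $c_0,C>0$, depending only on $D$, with the following property. For $m\ge1$ and $z\in\bC$ with $|z|m\le c_0$, there is an invertible operator $G$ on $\cF^{\le m}$ that commutes with $\cN$, such that $G^{\pm1}$ preserve $D(\cK)$ and
\begin{itemize}
\item[i)] $\|G^{\pm1}\|\le e^{C|z|m^2}$;
\item[ii)] $\im\langle\Phi,G(\cK+z\cV)G^{-1}\Phi\rangle\le C|z|m^2\|\Phi\|^2$ for all $\Phi\in D(\cK)\cap\cF^{\le m}$;
\item[iii)] for every $T$ as in \eqref{eq:wick},
\[
\|GP_m\cW(T)P_mG^{-1}-P_m\cW(T)P_m\|\le C|z|m\cdot m^{(r+r')/2}\|T\| .
\]
\end{itemize}
\end{prop}

We first work on $L^2(\bR^{3n})$, $n\ge2$, without imposing any symmetry. No constant below depends on $n$. Let $p_j=-i\nabla_{x_j}$, $x_{ij}=x_i-x_j$ and $p_{ij}=(p_i-p_j)/2$. We denote Cartesian components by a superscript $\alpha=1,2,3$. For $y\in\bR$ put $\langle y\rangle=(1+y^2)^{1/2}$, $u(y)=\arctan y$ and $\rho(y)=y/\langle y\rangle$. Define
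\[
B_{ij}=\sum_{\alpha=1}^3\Big(u(x^\alpha_{ij})\rho(p^\alpha_{ij})+\rho(p^\alpha_{ij})u(x^\alpha_{ij})\Big).
\]
This operator is self-adjoint, with $\|B_{ij}\|\le3\pi$, and it is bounded on $H^2$. Since $u$ and $\rho$ are odd, $B_{ij}=B_{ji}$.

On $H^2(\bR^{3n})$ we introduce a scalar product attached to the pair $(1,2)$:
\[
\langle\Phi,\Psi\rangle_*=\langle\Phi,\Psi\rangle+\sum_{\alpha=1}^3\langle S_\alpha\Phi,S_\alpha\Psi\rangle,\qquad
S_\alpha=(x_{12}^\alpha+i)^{-1}\langle p^\alpha_{12}\rangle^{1/2}.
\]
Suppose that $Y$ and its $L^2$-adjoint $Y^*$ are bounded on $L^2$ and on $H^2$. We let $\tn{Y}\in[0,\infty]$ be the largest of the operator norms of $Y$ and $Y^*$ with respect to $\|\cdot\|$ and to $\|\cdot\|_*$. This quantity is submultiplicative. Since $\|\cdot\|_*\le C\|\cdot\|_{H^2}$, bounds on $\tn{\cdot}$ pass to series and integrals that converge, with their adjoints, in the operator norms of $L^2$ and $H^2$.

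\begin{lem}\label{lm:pair}
There are constants $b,C$, depending only on $D$, such that for all $i\ne j$ and $\Phi,\Psi\in H^2$,
\begin{gather}
\tn{B_{ij}}\le b,\label{eq:p1}\\
\big|\langle\Phi,i[\cK,B_{12}]\Psi\rangle-8\langle\Phi,\Psi\rangle_*\big|\le C\|\Phi\|\,\|\Psi\|,\label{eq:p2}\\
|\langle\Phi,V(x_{12})\Psi\rangle|\le C\|\Phi\|_*\|\Psi\|_* .\label{eq:p3}
\end{gather}
\end{lem}

\begin{proof}
Let $X$ be a real linear combination of position coordinates and $P$ one of momentum coordinates, with $[X,P]=i\tau$. Then $e^{-iX}h(P)e^{iX}=h(P+\tau)$. For Lipschitz $h$ this gives
\begin{equation}\label{eq:comm}
\|[h(P),e^{iX}]\|\le|\tau|\,\|h'\|_\infty,\qquad\|[h(P),[h(P),e^{iX}]]\|\le\tau^2\|h'\|_\infty^2 .
\end{equation}
We use this with $h(y)=\langle y\rangle^{1/2}$, together with
\[
u(y)=\int_0^\infty e^{-k}\,\frac{\sin ky}{k}\,dk,\qquad u'(y)=\int_0^\infty e^{-k}\cos ky\,dk .
\]
Fix $\alpha$ and abbreviate $x=x_{12}^\alpha$, $p=p^\alpha_{12}$.

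By \eqref{eq:comm}, the commutator $[S_\alpha,u(x^\beta_{ij})]=(x+i)^{-1}[\langle p\rangle^{1/2},u(x_{ij}^\beta)]$ is bounded. For $\rho=\rho(p^\beta_{ij})$ we have
\[
S_\alpha\,\rho=\big(\rho+(x+i)^{-1}[\rho,x]\big)S_\alpha,\qquad\|[\rho,x]\|\le\|\rho'\|_\infty .
\]
So both factors in $B_{ij}$ are bounded for $\|\cdot\|_*$, uniformly in $i,j,n$. This proves \eqref{eq:p1}.

Next, $i[\cK,u(x)]=2(pu'+u'p)$, where $u'=u'(x)$, and $\cK$ commutes with $\rho(p)$. The operators $[p,u']$ and $p\rho(p)-\langle p\rangle$ are bounded. Hence, up to a bounded operator, $i[\cK,u(x)\rho(p)+\rho(p)u(x)]$ equals
\[
4\big(u'\langle p\rangle+\langle p\rangle u'\big)=8\,\langle p\rangle^{1/2}u'\langle p\rangle^{1/2}+4\big[\langle p\rangle^{1/2},[\langle p\rangle^{1/2},u']\big].
\]
The double commutator is bounded by \eqref{eq:comm}. The first term on the right is $8S_\alpha^*S_\alpha$, because $u'(x)=|x+i|^{-2}$. Summing over $\alpha$ gives \eqref{eq:p2}.

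Finally, let $\zeta\in C_c^\infty(\bR^3)$ be real and equal to one on $\{|y|\le D\}$, and write $\zeta=\zeta(x_{12})$. By \eqref{eq:Vcond} and the operator monotonicity of the square root,
\[
|V(x_{12})|\le D+\sqrt D\sum_\alpha\zeta\langle p^\alpha_{12}\rangle\zeta .
\]
Expanding $\zeta$ in a Fourier integral and using \eqref{eq:comm}, we obtain
\[
\|\langle p\rangle^{1/2}\zeta\Phi\|\le\|\zeta\,(x+i)S_\alpha\Phi\|+C\|\Phi\|\le C\|\Phi\|_* .
\]
Thus $\||V(x_{12})|^{1/2}\Phi\|\le C\|\Phi\|_*$, which implies \eqref{eq:p3}.
\end{proof}

For $I\subset\{1,\dots,n\}$ let $\cB_I$ be the sum of the $B_{ij}$ over all pairs $i<j$ in $I$. The next lemma describes the effect of removing one particle from $e^{s\cB_I}$.

\begin{lem}\label{lm:remove}
Let $j\in I$ and $X_{I,j}(s)=e^{s\cB_I}e^{-s\cB_{I\setminus\{j\}}}$. If $s\in\bR$ and $8bn|s|\le1$, then
\[
\tn{X_{I,j}(s)^{\pm1}-1}\le8bn|s| .
\]
\end{lem}

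\begin{proof}
We use induction on $|I|$. For $|I|=1$ we have $X_{I,j}=1$. In general, let $I'=I\setminus\{j\}$. Then
\[
\frac{d}{ds}X_{I,j}(s)=X_{I,j}(s)Y(s),\qquad Y(s)=\sum_{l\in I'}e^{s\cB_{I'}}B_{jl}\,e^{-s\cB_{I'}} .
\]
The operator $\cB_{I'\setminus\{l\}}$ involves neither particle $j$ nor particle $l$, so it commutes with $B_{jl}$. Therefore
\[
Y(s)=\sum_{l\in I'}X_{I',l}(s)\,B_{jl}\,X_{I',l}(s)^{-1}.
\]
By the induction hypothesis $\tn{X_{I',l}(s)^{\pm1}}\le2$, and so $\tn{Y(s)}\le4bn$. The Dyson series for $X_{I,j}$ and for its inverse give
\[
\tn{X_{I,j}(s)^{\pm1}-1}\le e^{4bn|s|}-1\le8bn|s|. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:smooth}]
Let $\lambda=C_1|z|$, with $C_1$ to be fixed below. We then choose $c_0$ so small that $24\,b\lambda m\le1/5$. On the $n$-particle sector, $n\le m$, we write $\cB=\cB_{\{1,\dots,n\}}$ and define
\[
G_n=e^{-\lambda\cB},\qquad G=\bigoplus_{n\le m}G_n,
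\]
with $G_0=G_1=1$. The operators $G_n^{\pm1}$ are self-adjoint, commute with permutations and are bounded on $H^2$. Part i) follows from $\|B_{ij}\|\le3\pi$.

For $0\le r\le\min(2,n)$ and $0\le s\le\lambda$ let
\[
Z_{n,r}(s)=e^{-s\cB}\,e^{s\cB_{\{r+1,\dots,n\}}}.
\]
This is a product of $r$ operators of the kind considered in Lemma \ref{lm:remove}. Hence
\begin{equation}\label{eq:Z}
\tn{Z_{n,r}(s)^{\pm1}-1}\le24\,b\lambda m\le1/5
\end{equation}
for $n\ge2$, while $Z_{n,r}=1$ for $n\le1$.

To prove ii), it is enough to consider a symmetric $\Phi\in H^2(\bR^{3n})$ with $2\le n\le m$. On $H^2$,
\[
G_n\cK G_n^{-1}=\cK+\int_0^\lambda e^{-s\cB}[\cK,\cB]e^{s\cB}\,ds .
\]
The operators $[\cK,B_{12}]$ and $V(x_{12})$ act only on particles $1$ and $2$, so they commute with $\cB_{\{3,\dots,n\}}$. Write $Z_s=Z_{n,2}(s)$. By the symmetry of $\Phi$,
\begin{equation}\label{eq:main}
\begin{split}
\binom n2^{-1}\im\langle\Phi,G_n(\cK+z\cV)G_n^{-1}\Phi\rangle
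={}&-\int_0^\lambda\re\big\langle Z_s^*\Phi,\,i[\cK,B_{12}]\,Z_s^{-1}\Phi\big\rangle\,ds\\
&+\im\big(z\,\langle Z_\lambda^*\Phi,V(x_{12})Z_\lambda^{-1}\Phi\rangle\big).
\end{split}
\end{equation}
By \eqref{eq:Z},
\[
\re\langle Z_s^*\Phi,Z_s^{-1}\Phi\rangle_*\ge\Big(1-\frac25-\frac1{25}\Big)\|\Phi\|_*^2\ge\frac12\|\Phi\|_*^2 .
\]
Using \eqref{eq:p2}, \eqref{eq:p3} and \eqref{eq:Z}, we bound the right side of \eqref{eq:main} by
\[
-4\lambda\|\Phi\|_*^2+C_2\lambda\|\Phi\|^2+C_2|z|\,\|\Phi\|_*^2,
\]
where $C_2$ depends only on $D$, and not on $C_1$. We take $C_1=C_2$ and obtain ii).

For iii), note that $T\otimes1$ does not act on the last $n$ variables. Hence, for $n+r\le m$ and $n+r'\le m$,
\[
G_{n+r}(T\otimes1)G_{n+r'}^{-1}=Z_{n+r,r}(\lambda)\,(T\otimes1)\,Z_{n+r',r'}(\lambda)^{-1}.
\]
By \eqref{eq:Z}, this differs from $T\otimes1$ by at most $C\lambda m\|T\|$ in norm. Inserting this bound in \eqref{eq:wick} gives iii).
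\end{proof}

\section{Divergence of the Expansion}\label{sec:div}

We first identify the coefficients for regular data. Expand \eqref{eq:L} formally as $\cL(t;\kappa)=\sum_{l\ge0}\kappa^l\cL^{(l)}(t)$. Then
\[
\cL^{(0)}=\cK+\cQ+\cA^*+\cA,\qquad\cL^{(1)}=\cT^*+\cT-a^*(g)(\cN+1)-(\cN+1)a(g).
\]
For $l\ge1$, the operator $\cL^{(l)}$ is a polynomial of degree at most $l+2$ in creation and annihilation operators, whose kernels are bounded operators.

We use the following standard properties of quadratic generators; see \cite{GV1,BKS,BPPS}. The operators $\cL^{(0)}(t)$ generate a unitary propagator $\cU_B(t,s)$, which is strongly continuous and locally bounded on every $D(\cN^p)$. Let $f\in C_c^\infty(\bR^3)$, put $h_t=-\Delta+w_t+qK_1q$, and regard $K_2$ as an integral operator. Let $(\alpha_t,\beta_t)$ solve
\begin{equation}\label{eq:ab}
i\partial_t\alpha_t=h_t\alpha_t-K_2\overline{\beta_t},\qquad i\partial_t\beta_t=h_t\beta_t-K_2\overline{\alpha_t},\qquad(\alpha_0,\beta_0)=(f,0).
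\end{equation}
Then $b_t=a(\alpha_t)+a^*(\beta_t)$ satisfies
\begin{equation}\label{eq:inter}
b_t\,\cU_B(t,s)=\cU_B(t,s)\,b_s\qquad\text{on }\textstyle\bigcap_pD(\cN^p).
\end{equation}

Let $\xi_{m,n}(t)$ be the Taylor coefficients of $\Psi_m(t;\cdot)$. They satisfy
\[
i\partial_t\xi_{m,n}=\cL^{(0)}\xi_{m,n}+\sum_{l=1}^nP_m\cL^{(l)}\xi_{m,n-l}-(1-P_m)\cA^*\xi_{m,n}.
\]
The difference $\xi_{m,n}-\xi_{m-1,n}$ lies in $\cF^{\le m}$, and it obeys \eqref{eq:cauchy} locally uniformly in time, by \eqref{eq:c2}. Hence $\xi_{m,n}\to\xi_n$ in every $D(\cN^p)$, locally uniformly in time. We apply Duhamel's formula and let $m\to\infty$. This gives the recursion of \cite{BPPS}:
\begin{equation}\label{eq:rec}
\xi_0(t)=\cU_B(t,0)\Omega,\qquad\xi_n(t)=-i\sum_{l=1}^n\int_0^t\cU_B(t,s)\,\cL^{(l)}(s)\,\xi_{n-l}(s)\,ds .
\end{equation}
For general data, the $\xi_n(t)$ are the limits of these vectors, as shown in Section \ref{sec:reg}.

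The derivation $\ad_{b_t}=[b_t,\cdot\,]$ maps $a^*_x$ to $\overline{\alpha_t(x)}$ and $a_x$ to $-\beta_t(x)$. Therefore $\ad_{b_t}^3\cL^{(1)}(t)=6\tau(t)$ is a scalar, with
\begin{equation}\label{eq:tau}
\tau=-\langle\alpha\otimes\alpha,K_3\beta\rangle+\langle\alpha,g\rangle\langle\alpha,\beta\rangle+\langle K_3\alpha,\beta\otimes\beta\rangle-\langle\alpha,\beta\rangle\langle g,\beta\rangle .
\end{equation}

\begin{lem}\label{lm:lower}
Let the data be regular, $\|f\|=1$, and $E(t)=-i\int_0^t\tau(s)\,ds$. Then $\|\xi_n(t)\|\ge|E(t)|^nn^{n/2}$ for all $n\ge1$.
\end{lem}

\begin{proof}
We show by induction on $n$ that
\begin{equation}\label{eq:top}
b_t^p\,\xi_n(t)=0\quad\text{for }p>3n,\qquad b_t^{3n}\xi_n(t)=\frac{(3n)!}{n!}E(t)^n\,\xi_0(t).
\end{equation}
For $n=0$ this follows from \eqref{eq:inter} and $a(f)\Omega=0$. For $n\ge1$ and $p\ge3n$, apply $b_t^p$ to \eqref{eq:rec}. We use \eqref{eq:inter} and
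\[
b_s^p\,\cL^{(l)}=\sum_{d=0}^{l+2}\binom pd\big(\ad_{b_s}^d\cL^{(l)}\big)\,b_s^{p-d}.
\]
We have $p-d>3(n-l)$ unless $p=3n$, $l=1$ and $d=3$. By the induction hypothesis, all other terms vanish on $\xi_{n-l}(s)$. This proves the first identity in \eqref{eq:top}. For $p=3n$, the remaining term is
\[
6\binom{3n}{3}\frac{(3n-3)!}{(n-1)!}\int_0^tE'(s)E(s)^{n-1}\,ds\ \xi_0(t),
\]
which proves the second identity.

By \eqref{eq:inter}, $\|(b_t^*)^{3n}\xi_0(t)\|=\|a^*(f)^{3n}\Omega\|=\sqrt{(3n)!}$. Taking the scalar product of \eqref{eq:top} with $\xi_0(t)$, we get $\|\xi_n(t)\|\ge|E(t)|^n\sqrt{(3n)!}/n!$. Finally, $(3n)!\ge(3n/e)^{3n}\ge n^{3n}$ and $n!\le n^n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:div}]
In this proof, $g$, $K_2$ and $K_3$ without an index refer to the Coulomb potential $V$ and to the time $t=0$. Define
\[
\Theta=(K_3\otimes1)K_2-g\otimes K_2\in L^2(\bR^9).
\]

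We first show that the symmetrization of $\Theta$ does not vanish. The projection $q$ maps a product $\ph F$ to $\ph\,(F-\int F|\ph|^2)$. Moreover, $|V|*|\ph|^2$ and $V^2*|\ph|^2$ are bounded. Hence $K_2(x,z)=\ph(x)\ph(z)\big(V(x-z)+O(1)\big)$. The integral $\int V(x-y)V(x-z)|\ph(x)|^2dx$ is bounded, by the Cauchy--Schwarz inequality. It follows that
\[
\Theta(x,y,z)=\ph(x)\ph(y)\ph(z)\Big(V(x-y)V(x-z)+O(1+d^{-1})\Big),
\]
where $d$ is the smallest of the distances between $x$, $y$ and $z$. Suppose that all three distances are less than $\varepsilon$. The products of two potentials are positive, so the symmetrization of $V(x-y)V(x-z)$ is at least $c/(\varepsilon d)$. For small $\varepsilon$ this exceeds the error term. Such triples have positive measure for $|\ph(x)\ph(y)\ph(z)|^2\,dx\,dy\,dz$, which proves the claim. By polarization and density, there is a normalized $f\in C_c^\infty(\bR^3)$ with
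\[
\tau_*:=-i\langle f^{\otimes3},\Theta\rangle\ne0 .
\]

Now consider the regular data $(V_j,\ph^j)$ of Section \ref{sec:reg}. We let $s\downarrow0$ and $j\to\infty$ jointly. By Lemma \ref{lm:reg}, $\ph^j_s\to\ph$ in $L^2$, with bounded $H^1$ norms, and $g^j(s)\to g$ in $L^2$. The same lemma, together with the bound $\|V_j(x_1-x_2)(f_1\otimes f_2)\|\le C\|f_1\|\,\|f_2\|_{H^1}$ and its version with $f_1,f_2$ exchanged, gives
\[
K^j_2(s)\to K_2\quad\text{in }L^2(\bR^6),\qquad K^j_3(s)f_1\to K_3f_1\quad\text{for }f_1\in H^1 .
\]
By \eqref{eq:kernels}, the last convergence extends to all $f_1\in L^2$.

In \eqref{eq:ab}, all operators other than $-\Delta$ are bounded uniformly in $j$. Duhamel's formula therefore gives, in $L^2$ and uniformly in $j$,
\[
\alpha^j_s=e^{is\Delta}f+O(s),\qquad\beta^j_s=i\int_0^se^{i(s-s')\Delta}K_2^j(s')\,\overline{\alpha^j_{s'}}\,ds'+O(s^2).
\]
Thus $\alpha_s^j\to f$ and $\beta^j_s/s\to iK_2\bar f$. By \eqref{eq:tau},
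\[
\frac{\tau^j(s)}{s}\longrightarrow-i\langle f\otimes f,K_3K_2\bar f\rangle+i\langle f,g\rangle\langle f,K_2\bar f\rangle=\tau_* .
\]
So there are $t_0>0$ and $j_0$ such that $|\tau^j(s)-s\tau_*|\le s|\tau_*|/2$ for $s\le t_0$ and $j\ge j_0$. It follows that $|E^j(t)|\ge|\tau_*|t^2/4$ for $t\le t_0$ and $j\ge j_0$. We apply Lemma \ref{lm:lower} and let $j\to\infty$. This proves the theorem with $c=|\tau_*|^2/16$.
\end{proof}

\end{document}
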